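\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pb}{\overline{\Phi}}
\newcommand{\dist}{\operatorname{dist}}

\title{Small supports and expected polynomial time\\
for Nash equilibria of random bimatrix games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n\times n$ two-player games with independent Gaussian or
independent uniform payoffs. In both models, an exact Nash equilibrium
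can be computed in expected time $O(n^2)$, which is linear in the size
of the input, and plain support enumeration runs in expected polynomial
time. This settles, for square games, the expected-time problem left
open by the work of B\'ar\'any, Vempala and Vetta. The main step is a
lower-tail bound for equilibria of a prescribed size. An equilibrium
with supports of size four exists except with probability
$\exp\{-c\log^2n\}$, and one with supports of size
$\lceil2\log n/\log\log n\rceil$ exists except with probability
$\exp\{-cn\log\log n\}$. The proof treats an equilibrium as a pair of
nondegenerate active simplices of extreme sample points, and converts
their stability into a probability bound.
\end{abstract}

\bigskip
\noindent\textbf{MSC 2020:} Primary 91A05; Secondary 60D05; 60G70; 68Q87.

\noindent\textbf{Keywords:} random game; Nash equilibrium; expected
running time; support enumeration; active simplex; extreme values;
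Gaussian concentration.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $A$ and $B$ be $n\times n$ matrices whose $2n^2$ entries are
independent, and either all standard normal (the \emph{Gaussian model})
or all uniform on $[0,1]$ (the \emph{uniform model}). A pair $(x,y)$ of
probability vectors is a \emph{Nash equilibrium} of the game $(A,B)$ if
$x$ is supported on the largest coordinates of $Ay$, and $y$ on the
largest coordinates of $B^\top x$. An equilibrium always exists
\cite{nash}. Almost surely the game is nondegenerate, so that the two
supports of an equilibrium have a common cardinality, its \emph{size},
and determine it through two linear systems; see \cite{vst}. Put
\[
 \kappa_n:=\min\{k:\ (A,B)\text{ has an equilibrium of size }k\}.
\]
A pair of $k$-element sets can be tested for being the pair of supports
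of an equilibrium in time $O(k^3+kn)$. \emph{Support enumeration} tests
all such pairs for $k=1,2,\ldots$ and stops at the first success.
Running times are measured with unit cost for arithmetic operations and
comparisons of real numbers.

In the worst case, finding an equilibrium is PPAD-complete, by the work
of Daskalakis, Goldberg and Papadimitriou~\cite{dgp} and of Chen, Deng
and Teng~\cite{cdt}. It remains hard after a random perturbation of the
payoffs \cite{cdt,bbhr}. Fully random games behave differently. The
probability that $\kappa_n=1$ tends to $1-1/\E$ \cite{ggn}.
B\'ar\'any, Vempala and Vetta~\cite{bvv} expressed equilibria through
facets of random polytopes and proved, in the two models above, that
\begin{equation}\label{eq:bvv}
 \PP(\kappa_n>2)=O(1/\log n).
\end{equation}
They deduced that an equilibrium can be found in time
$O(n^3\log\log n)$ with probability tending to one.

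Whether an equilibrium can be found in \emph{expected} polynomial time
has remained open. An exhaustive search takes exponential time, so that
an exceptional event of the size allowed by \eqref{eq:bvv} is far too
large. Collevecchio, Lugosi, Vetta and Zhang~\cite{clvz} discuss this
problem and solve its analogue for Bernoulli payoffs, for nearly all
values of the success probability. The mean number of equilibria in the
Gaussian model grows exponentially \cite{mb}, but this does not bound
the probability that small equilibria are absent. We know of no earlier
subexponential bound on the expected time in either of our two models.

This paper answers the question affirmatively in both models. We prove
that, for some $c>0$ and all large $n$,
\begin{equation}\label{eq:intro-tails}
 \PP(\kappa_n>4)\le\E^{-c\log^2n},\qquad
 \PP\Bigl(\kappa_n>\Bigl\lceil\frac{2\log n}{\log\log n}\Bigr\rceil\Bigr)
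 \le\E^{-cn\log\log n}.
\end{equation}
The second probability is small enough to pay for an exhaustive search.
Hence support enumeration runs in expected polynomial time. Moreover,
the equilibria that we construct use only very large payoffs, which
makes them easy to locate. This leads to an algorithm with expected
running time $O(n^2)$, a bound smaller than the high-probability bound
of \cite{bvv}.

The method comes from Henze's analysis of the smallest ball enclosing a
random sample \cite{henze}. There the optimum is determined by a
nondegenerate \emph{active simplex} of extreme observations. The law of
this simplex is given by a Jacobian times a void probability
\cite[Theorem~5.5]{henze}. The simplex stays active under small
perturbations, while observations well below the extreme level can be
discarded \cite[Lemma~3.4 and Proposition~3.5]{henze}. An equilibrium
consists of two active simplices, one for each player. We prove
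quantitative forms of these facts for simplices of growing dimension.
The Jacobian formula produces many equilibria, and stability shows that
a large perturbation of the game is needed to destroy all of them.
Talagrand's transportation inequality \cite{tal} then gives
\eqref{eq:intro-tails}. This last step is modelled on the use of many
nearly disjoint cliques by Bollob\'as~\cite{bol}, and the resulting
bound has the form of Janson's inequality \cite{jan}.

Section~\ref{sec:simplices} describes equilibria in terms of active
simplices. Stable simplices are constructed in
Section~\ref{sec:stable}, and pairs of them are counted in
Section~\ref{sec:pairs}. Section~\ref{sec:tail} contains the lower-tail
bound, and Section~\ref{sec:time} the results on running times.

We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_1$ for the sum
of the absolute values of the entries and $\|\cdot\|_\infty$ for their
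maximum, for matrices as well as vectors. The vector of ones is $\one$,
and $\gamma_k$ is the standard Gaussian measure on $\R^k$. Functions of
a real variable act on vectors and matrices entry by entry.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Equilibria as pairs of active simplices}\label{sec:simplices}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\varphi$ and $\Pb$ be the density and the upper tail of the
standard normal law, and put $\psi:=-\log\Pb$. The hazard rate
$\psi'=\varphi/\Pb$ is increasing on $\R$, and the standard bounds on
Mills' ratio give
\begin{equation}\label{eq:mills}
 \max\{1/2,t\}\le\psi'(t)\le t+1,\qquad t\ge0.
\end{equation}
In particular, $\psi(t)\ge t^2/2$ for $t\ge0$, and $\psi(t)\sim t^2/2$
as $t\to\infty$.

Until the end of Section~\ref{sec:tail}, we fix $0<\eps\le10^{-4}$ and
let
\begin{equation}\label{eq:parameters}
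 \ell:=\log n,\qquad k_n:=\Bigl\lceil\frac{2\ell}{\log\ell}\Bigr\rceil,
 \qquad 3\le k\le k_n,\qquad \theta:=\sqrt{\frac{2\ell}{k}}.
\end{equation}
The letters $c$ and $C$ denote positive constants that depend only on
$\eps$ and may change from line to line. All assertions are made for
$n\ge n_0(\eps)$ and are uniform in $k$. We shall often use that
$\theta\to\infty$ and $\E^{Ck}=n^{o(1)}$ in the range
\eqref{eq:parameters}.

Both models can be realized on a Gaussian space. Put
\[
 F(t):=t,\ \ \sigma:=1\quad\text{(Gaussian model)},\qquad
 F(t):=-\Pb(t),\ \ \sigma:=-1\quad\text{(uniform model)}.
\]
Subtracting $1$ from all payoffs does not change the equilibria. We may
therefore assume that $A=F(G)$ and $B^\top=F(H)$, where $G$ and $H$ are
independent $n\times n$ matrices with independent standard normal
entries. For a $k\times k$ matrix $M$ with $F(M)$ nonsingular, define
$y(M)\in\R^k$ by
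\[
 F(M)\,y(M)=\sigma\one.
\]

Let $S,T\subset\{1,\ldots,n\}$ have $k$ elements each. Write $G_{ST}$
for the corresponding submatrix of $G$, and $G_{iT}$ for the part of
row $i$ in the columns $T$. We call $(S,T)$ \emph{active for $G$} if
$F(G_{ST})$ is nonsingular, $y(G_{ST})$ has positive coordinates, and
\[
 F(G_{iT})\cdot y(G_{ST})<\sigma,\qquad i\notin S.
\]
The points $F(G_{iT})$, $i\in S$, then span a simplex, and all other
points $F(G_{iT})$ lie strictly below its hyperplane. Thus $S$ is the
set of best responses to the mixed strategy on $T$ proportional to
$y(G_{ST})$. If $(S,T)$ is active for $G$ and $(T,S)$ is active for
$H$, then $S$ and $T$ are the supports of an equilibrium. We call it a
\emph{high equilibrium of size $k$} if, in addition,
\begin{equation}\label{eq:high}
 \text{all entries of $G_{ST}$ and $H_{TS}$ are at least }(1-2\eps k)\theta.
\end{equation}
Condition \eqref{eq:high} will be exploited only for $k=3$ and $k=4$.

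The law of a simplex is computed by taking its hyperplane as the
variable of integration. The next lemma is a form of the affine
Blaschke--Petkantschin formula \cite[Section~7.2]{sw} in which some
coordinates may be deterministic.

\begin{lemma}[Jacobian formula]\label{lem:jacobian}
Let $X$ be a random $k\times k$ matrix with independent entries, and
suppose that all entries of some column have densities. Let
$\mathcal X$ be a Borel set of nonsingular matrices whose inverses map
$\one$ into $(0,\infty)^k$. Then
\[
 \PP(X\in\mathcal X)=\int_{(0,\infty)^k}
 \BE\bigl[\,|\det X|\,1_{\mathcal X}(X)\bigm|Xy=\one\bigr]
 \prod_{i=1}^kf_i(y)\,\D y,
\]
where $f_i(y)$ is the density of $(Xy)_i$ at the point $1$.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_k$ be the columns, where $x_k$ has a density.
Condition on $x_1,\ldots,x_{k-1}$ and substitute
$x_k=(\one-\sum_{j<k}y_jx_j)/y_k$. This map is injective where $X$ is
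nonsingular. Since $\partial x_k/\partial y_j=-x_j/y_k$ for all
$j\le k$, its absolute Jacobian is $|\det X|\,y_k^{-k}$. The density of
$x_k$ at this point, multiplied by $y_k^{-k}$, is the conditional
density of $Xy$ at $\one$. Now integrate over $x_1,\ldots,x_{k-1}$ and
use the independence of the rows.
\end{proof}

Nondegeneracy will be guaranteed by the following estimate.

\begin{lemma}[Small determinants]\label{lem:det}
Let $X$ be a random $r\times r$ matrix with independent entries whose
densities are bounded by $1$. Then
$\PP\bigl(|\det X|\le10^{-4r}r^{r/2}\bigr)\le10^{-r}$.
\end{lemma}

\begin{proof}
We have $|\det X|=d_1\cdots d_r$, where $d_j$ is the distance of the
$j$th row $X_j$ from the span of the later rows. Given those rows,
$d_j=\|PX_j\|$ for a $j\times r$ matrix $P$ with orthonormal rows. By
the Cauchy--Binet formula, some $j\times j$ minor of $P$ has modulus at
least $\binom rj^{-1/2}$. Conditioning on the other $r-j$ coordinates
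of $X_j$ shows that the density of $PX_j$ is at most
$\binom rj^{1/2}\le(\E r/j)^{j/2}$. The unit ball of $\R^j$ has volume
at most $(2\pi\E/j)^{j/2}$. Hence, conditionally on the later rows,
\[
 \PP\bigl(d_j\le tj/\sqrt r\bigr)\le\min\{1,(7t)^j\}\le7t,
 \qquad\text{and so}\qquad
 \BE\bigl(d_j\sqrt r/j\bigr)^{-1/2}\le2\sqrt7<6.
\]
It follows that
$\BE|\det X|^{-1/2}\le6^r(r!\,r^{-r/2})^{-1/2}\le10^rr^{-r/4}$.
Markov's inequality completes the proof.
\end{proof}

Let $C_0$ be a large absolute constant, to be fixed in the next
section. A $k\times k$ matrix $V$ is called \emph{regular} if its rows
have norm at most $C_0\sqrt k$ and $|\det V|\ge(\sqrt k/C_0)^k$.
Hadamard's inequality, applied to $V$ and to its cofactors, shows that
a regular matrix satisfies
\begin{equation}\label{eq:regular}
 (\sqrt k/C_0)^k\le|\det V|\le(C_0\sqrt k)^k,\qquad
 \|V^{-1}\|\le\E^{Ck}.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
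\section{Stable simplices in the Gaussian and uniform models}
\label{sec:stable}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The following proposition contains everything that depends on the
payoff distribution. It provides a class $\mathcal M$ of simplices and,
for each of them, a cap $K(M)$ whose emptiness keeps the simplex active
under small perturbations.

\begin{proposition}[Stable simplices]\label{prop:stable}
In each model there are a Borel set $\mathcal M$ of $k\times k$
matrices, closed sets $K(M)\subset\R^k$ depending measurably on
$M\in\mathcal M$, and a number $\delta\in[\E^{-Ck}\ell^{-1/2},1]$ with
the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The probability $q$ that a standard Gaussian $k\times k$ matrix
belongs to $\mathcal M$ satisfies
\[
 q\ge\E^{-Ck}(k/n)^k\ell^{(k-1)/2}.
\]
\item Every row and every column $g$ of a matrix in $\mathcal M$
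satisfies $\|g-\theta\one\|_1\le\eps k\theta$.
\item Suppose that the entries of an $a\times b$ submatrix are fixed
arbitrarily, where $b\le k/100$, and that the other entries are
independent and standard normal. Then the matrix belongs to
$\mathcal M$ with probability at most $\E^{Ck}n^{a/20}q$.
\item For $M\in\mathcal M$ we have $\gamma_k(K(M))\le Ck/n$, and
$\|g\|_1\ge(1-\eps)k\theta$ for all $g\in K(M)$.
\item Let $M\in\mathcal M$ and $\|M'-M\|_\infty\le\delta$. Then $F(M')$
is nonsingular and $y(M')$ has positive coordinates. Moreover, if
$F(g')\cdot y(M')\ge\sigma$ and $\|g-g'\|_\infty\le\delta$, then
$g\in K(M)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof in the Gaussian model]
Define $h$ by $\Pb(h)=k/n$, so that $h\sim\sqrt{2\ell}=\sqrt k\,\theta$.
Let $U$ be the set of unit vectors $u\in\R^k$ with
$|\sqrt k\,u_j-1|\le\eps/4$ for all $j$. Suppose that $M$ satisfies
\begin{equation}\label{eq:gauss-plane}
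 Mu=s\one\qquad\text{for some }u\in U\text{ and }s\in[h,h+1/h].
\end{equation}
Put
\[
 L:=\mathrm{Id}-(1-1/s)uu^\top,\qquad W:=M-s\one u^\top,\qquad
 V:=ML=\one u^\top+W.
\]
Here $L$ is a symmetric contraction with determinant $1/s$, and $Wu=0$.
Let $\mathcal M$ consist of the matrices satisfying
\eqref{eq:gauss-plane} for which $V$ is regular and all rows and
columns of $W$ have norm at most $C_0\sqrt k$. Such a matrix is
nonsingular, and $y(M)=u/s$.

\smallskip
(i) Let $M$ be standard Gaussian, conditioned on $Mu=s\one$. The rows
of $W$ are then independent standard Gaussian vectors in $u^\perp$. By
rotational invariance, $|\det V|/\sqrt k$ has the law of the absolute
determinant of a standard Gaussian matrix of order $k-1$. Apply
Lemma~\ref{lem:det} to this matrix, and Chebyshev's inequality to the
squared norms of the $2k$ rows and columns of $W$. If $C_0$ is large
enough, the conditional probability of $\mathcal M$ is at least $1/2$.

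In Lemma~\ref{lem:jacobian} put $y=u/s$. Then $f_i(y)=s\varphi(s)$,
$|\det M|=s|\det V|$ and $\D y=s^{-k-1}\,\D s\,\D u$, where $\D u$ is
surface measure. By \eqref{eq:regular},
\begin{equation}\label{eq:gauss-q}
 q\ge\tfrac12(\sqrt k/C_0)^kJ,\qquad
 J:=\int_U\int_h^{h+1/h}\varphi(s)^k\,\D s\,\D u.
\end{equation}
The cube $k^{-1/2}[1-\eps/10,1+\eps/10]^k$ lies in the cone over $U$
and in the ball of radius $2$. Hence $U$ has measure at least
$(c/\sqrt k)^k$. Further, \eqref{eq:mills} gives
$\varphi(s)\ge\E^{-2}\varphi(h)\ge\E^{-2}hk/n$. Thus
$q\ge\E^{-Ck}(k/n)^kh^{k-1}$, which proves (i).

\smallskip
(ii) We have $M_{ij}=su_j+W_{ij}$ and $|su_j-\theta|\le\eps\theta/2$.
The $\|\cdot\|_1$-norm of each row and column of $W$ is at most
$C_0k\le\eps k\theta/2$.

\smallskip
(iii) By (ii), we may assume that the fixed part of each row has
$\|\cdot\|_1$-norm at most $(b+\eps k)\theta$. Its contribution to
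$(Mu)_i$ is then at most $s/50$ in modulus. The free part contributes a
centred normal variable with variance in $[1/4,1]$. So the density of
$(Mu)_i$ at $s$ is at most
\[
 2\varphi(49s/50)\le2\E^{s^2/50}\varphi(s)\le n^{1/20}\varphi(s).
\]
Only $a$ rows are affected. Lemma~\ref{lem:jacobian} and
\eqref{eq:regular} bound the probability in question by
$n^{a/20}(C_0\sqrt k)^kJ$, and (iii) follows from \eqref{eq:gauss-q}.

\smallskip
(iv) Define
\[
 K(M):=\Bigl\{g:\ u\cdot g+\frac{\|Lg\|}{kh}\ge h-\frac1h\Bigr\}.
\]
The left side of this inequality is at most
$(1+\eps/2)\|g\|_1/\sqrt k$, which gives the second assertion. For a
standard Gaussian vector $g$, the variables $t:=u\cdot g$ and
$R:=\|g-tu\|$ are independent. If $g\in K(M)$ and $|t|\le h$, then
$\|Lg\|\le1+R$, and hence $t\ge h-(2+R/k)/h$. Since $\psi'\le2h$ on
$(-\infty,h]$, we have $\Pb(h-x/h)\le\E^{2x}\Pb(h)$ for $x\ge0$.
Therefore
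\[
 \gamma_k(K(M))\le\bigl(2+\BE\,\E^{4+2R/k}\bigr)\frac kn.
\]
The expectation is bounded by Jensen's inequality, because
$R\le\|g\|_1$.

\smallskip
(v) Let $\delta:=\E^{-C'k}\ell^{-1/2}$ and $\Delta:=M'-M$. If $C'$ is
large enough, then $2\sqrt k\,\delta\le1/h$, and \eqref{eq:regular}
shows that $M'L=V+\Delta L$ is nonsingular and that
\[
 \xi:=-(V+\Delta L)^{-1}\Delta u\qquad\text{satisfies}\qquad
 \|\xi\|\le\frac1{kh}.
\]
Since $M'(u+L\xi)=s\one$, we obtain $y(M')=(u+L\xi)/s$. This vector is
positive, because $u_j\ge1/(2\sqrt k)>\|\xi\|$. If
$g'\cdot y(M')\ge1$ and $\|g-g'\|_\infty\le\delta$, then
\[
 u\cdot g+\|Lg\|\,\|\xi\|\ge g\cdot(u+L\xi)\ge s-2\sqrt k\,\delta
 \ge h-1/h.
\]
Thus $g\in K(M)$.
\end{proof}

In the uniform model, the relevant hyperplanes cut small corners off
the unit cube. The role of the Gaussian matrix $W$ is taken by a matrix
of normalized exponential variables.

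\begin{proof}[Proof in the uniform model]
Put $X:=\Pb(M)$, so that $y=y(M)$ solves $Xy=\one$. If $M$ is standard
Gaussian, the entries of $X$ are independent and uniform on $[0,1]$.
For $y\in(0,\infty)^k$, let
\[
 t_j:=\log(ky_j),\qquad v(y):=\frac1{k!\,y_1\cdots y_k},\qquad
 V_{ij}:=ky_jX_{ij}.
\]
Note that $v(y)$ is the volume of $\{x\in[0,\infty)^k:x\cdot y\le1\}$.
Put $w:=\eps\ell/(4k)$, which tends to infinity, and
\[
 \mathcal Y:=\bigl\{y:\ |t_j-\ell/k|\le w\text{ for all }j,\quad
 k/n\le v(y)\le\E k/n\bigr\}.
\]
Let $\mathcal M$ consist of the matrices $M$ such that $Xy=\one$ for
some $y\in\mathcal Y$ and
\begin{equation}\label{eq:unif-good}
 V\text{ is regular},\qquad \|X\|_\infty\le\tfrac12,\qquad
 \sum|\log V_{ij}|\le C_0k\ \text{ along each row and column}.
\end{equation}

\smallskip
(i) Under Lebesgue measure on $[0,\infty)^k$, the function $x\cdot y$
has density $kv(y)$ at $1$. Given $x\cdot y=1$, the vector
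$(y_jx_j)_j$ is uniform on the standard simplex. The upper bound $1$ on
the entries of $X$ is already enforced by \eqref{eq:unif-good}.
Moreover, $|\det X|\,\D y=k^{-k}|\det V|\,\D t$.
Lemma~\ref{lem:jacobian} therefore gives
\[
 q=\int_{\{t:\,y\in\mathcal Y\}}v(y)^k\,
 \BE\bigl[\,|\det V|\,;\ \text{\eqref{eq:unif-good} holds}\bigr]\,\D t.
\]
In this expectation $V_{ij}=\eta_{ij}/\bar\eta_i$ and
$X_{ij}=\E^{-t_j}V_{ij}$, where the $\eta_{ij}$ are independent
standard exponential variables and $\bar\eta_i$ is the mean of row $i$.

By Chebyshev's inequality, there is an absolute constant $C_1\ge1$ such
that, with probability at least $0.9$, the sums of $\eta_{ij}^2$ and of
$|\log\eta_{ij}|$ along all rows and columns are at most $C_1k$. In
this case $\E^{-C_1}\le\bar\eta_i\le\sqrt{C_1}$. Also,
$\E^{t_j}\ge\E^{\ell/(2k)}\ge\ell^{1/5}$, while
$\PP(\max\eta_{ij}>c\ell^{1/5})\le k^2\exp\{-c\ell^{1/5}\}\to0$.
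Together with Lemma~\ref{lem:det} for $(\eta_{ij})$, this shows that
\eqref{eq:unif-good} has probability at least $1/2$ if $C_0$ is large
enough. Hence
\begin{equation}\label{eq:unif-q}
 q\ge\tfrac12(\sqrt k/C_0)^kJ,\qquad
 J:=\int_{\{t:\,y\in\mathcal Y\}}v(y)^k\,\D t.
\end{equation}
The condition on $v(y)$ says that $t_1+\cdots+t_k\in[\ell'-1,\ell']$,
where $\ell':=\ell+\log(k^{k-1}/k!)\in[\ell,\ell+k]$. Thus
$y\in\mathcal Y$ whenever $t_1+\cdots+t_j-j\ell'/k$ lies in $[0,w/2]$
for $j<k$ and in $[-1,0]$ for $j=k$. Consequently
$J\ge(k/n)^k(w/2)^{k-1}$, and
$q\ge\E^{-Ck}(k/n)^k(\ell/\sqrt k)^{k-1}$. Since $k\le\ell$, this
proves (i).

\smallskip
(ii) We have $M_{ij}\ge0$ and $\psi(M_{ij})=t_j-\log V_{ij}$. By
\eqref{eq:mills},
\[
 |M_{ij}-\psi^{-1}(t_j)|\le2|\log V_{ij}|,\qquad
 |\psi^{-1}(t_j)-\theta|\le\eps\theta/2.
\]
Now use \eqref{eq:unif-good} and $2C_0\le\eps\theta/2$.

\smallskip
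(iii) For a row without fixed entries, $f_i(y)\le kv(y)$. For a row
whose entries are fixed in a set $I$ of $b$ columns, and for
$y\in\mathcal Y$,
\[
 f_i(y)\le\frac1{(k-b-1)!\prod_{j\notin I}y_j}
 \le kv(y)\prod_{j\in I}(ky_j)\le kv(y)\,\E^{2b\ell/k}
 \le kv(y)\,n^{1/20}.
\]
The probability in question is thus at most $n^{a/20}(C_0\sqrt k)^kJ$,
and \eqref{eq:unif-q} applies.

\smallskip
(iv) Define $K(M):=\{g:\Pb(g)\cdot y\le1+1/k\}$, where $y=y(M)$. Its
Gaussian measure is at most $(1+1/k)^kv(y)\le\E^2k/n$. If $g\in K(M)$,
then $ky_j\Pb(g_j)>4/\eps$ for at most $\eps k/2$ indices. All other
indices satisfy $\psi(g_j)\ge t_j-\log(4/\eps)$, and hence
$g_j\ge(1-\eps/2)\theta$. Thus $\|g\|_1\ge(1-\eps)k\theta$.

\smallskip
(v) Let $\delta:=\E^{-C'k}\ell^{-1/2}$. By \eqref{eq:mills} and the
monotonicity of $\psi'$,
\begin{equation}\label{eq:relative}
 |\psi(x)-\psi(x')|\le3\E^{-C'k}\qquad
 \text{if }x\le2\sqrt\ell\text{ and }|x-x'|\le\delta.
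\end{equation}
Since $\psi(M_{ij})\le t_j+C_0k\le\ell$, this applies to all entries of
$M$. As $V_{ij}\le k$, the matrix $V'_{ij}:=ky_j\Pb(M'_{ij})$ satisfies
$\|V'-V\|_\infty\le6k\E^{-C'k}$. For large $C'$, \eqref{eq:regular}
shows that $V'$ is nonsingular and $\|(V')^{-1}\|\le2\|V^{-1}\|$. Put
$y':=y(M')$. The vector $\xi:=(y_j'/y_j)_j$ solves
$V'\xi=k\one=V\one$, so that $\xi-\one=(V')^{-1}(V-V')\one$. We may
therefore choose $C'$ so large that $y'$ is positive,
$y_j\le\E^{1/(5k)}y_j'$ for all $j$, and the bound in
\eqref{eq:relative} is at most $1/(5k)$.

Suppose that $\Pb(g')\cdot y'\le1$ and $\|g-g'\|_\infty\le\delta$. We
apply \eqref{eq:relative} to the coordinates with $g_j\le2\sqrt\ell$.
For the others we use $\Pb(g_j)\le n^{-2}$ and $y_j\le n$. This gives
\[
 \Pb(g)\cdot y\le\E^{2/(5k)}+k/n\le1+1/k,
\]
that is, $g\in K(M)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
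\section{Stable pairs and their overlaps}\label{sec:pairs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on the two models are treated together. We call $(S,T)$
\emph{stable for $G$} if $G_{ST}\in\mathcal M$ and
$G_{iT}\notin K(G_{ST})$ for all $i\notin S$. With a standard Gaussian
matrix $M$, the probability of this event is
\begin{equation}\label{eq:void}
 q_*:=\BE\bigl[1_{\mathcal M}(M)\{1-\gamma_k(K(M))\}^{n-k}\bigr]
 \ge\E^{-Ck}q,
\end{equation}
by Proposition~\ref{prop:stable}(iv). We call $z=(S,T)$ a \emph{stable
pair} if $(S,T)$ is stable for $G$ and $(T,S)$ is stable for $H$. Let
$Z$ be the number of stable pairs. Since $\binom nk\ge(n/k)^k$,
Proposition~\ref{prop:stable}(i) yields
\begin{equation}\label{eq:mu}
 \mu:=\BE Z=\binom nk^2q_*^2\ge\E^{-Ck}\ell^{k-1}.
\end{equation}

A stable pair is sensitive only to observations close to the extreme
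level. To make this precise, put
\[
 \mathcal D:=\{g\in\R^k:\|g\|_1\ge(1-2\eps)k\theta\}.
\]
The \emph{footprint} of a stable pair $(S,T)$ consists of the positions
$(i,j)$ of $G$ with $j\in T$ and $G_{iT}\in\mathcal D$, together with
the positions $(j,i)$ of $H$ with $i\in S$ and $H_{jS}\in\mathcal D$.
Positions of $G$ and positions of $H$ are regarded as distinct. By
Proposition~\ref{prop:stable}(ii), the footprint contains the positions
of the two blocks $G_{ST}$ and $H_{TS}$.

\begin{lemma}[Persistence of a stable pair]\label{lem:persistence}
Let $z=(S,T)$ be a stable pair of $(G,H)$, and let $G',H'$ be arbitrary
$n\times n$ matrices. Let $\alpha(z)$ be the largest modulus of an
entry of $(G'-G,H'-H)$ on the footprint of $z$. Let $\beta(z)$ be the
sum of the Euclidean norms of the columns $j\in T$ of $G'-G$ and of the
columns $i\in S$ of $H'-H$. If
\[
 \alpha(z)\le\delta\qquad\text{and}\qquad\beta(z)\le\eps k\theta,
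\]
then $z$ is a high equilibrium of size $k$ for $(G',H')$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:stable}(v) applies to $M:=G_{ST}$ and
$M':=G'_{ST}$. Suppose that $F(G'_{iT})\cdot y(M')\ge\sigma$ for some
$i\notin S$. Taking $g=g'=G'_{iT}$ in (v) and using (iv), we obtain
$\|G'_{iT}\|_1\ge(1-\eps)k\theta$. Since
$\|G'_{iT}-G_{iT}\|_1\le\beta(z)$, it follows that
$G_{iT}\in\mathcal D$. These positions therefore belong to the
footprint, so that $\|G'_{iT}-G_{iT}\|_\infty\le\delta$. A second
application of (v) gives $G_{iT}\in K(M)$, which contradicts stability.
Hence $(S,T)$ is active for $G'$. In the same way, $(T,S)$ is active
for $H'$. Finally, by (ii), all entries of the two perturbed blocks are
at least $\theta-\eps k\theta-\delta\ge(1-2\eps k)\theta$.
\end{proof}

We next show that the stable pairs are well spread over the two
matrices. In the following sums, $z=(S,T)$ and $z'=(S',T')$ run
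independently over all stable pairs, the case $z=z'$ included:
\[
 Q_1:=\sum_{z,z'}1\{\text{the footprints of $z$ and $z'$ meet}\},\qquad
 Q_2:=\sum_{z,z'}\bigl(|S\cap S'|+|T\cap T'|\bigr).
\]

\begin{lemma}[Overlap bounds]\label{lem:overlap}
We have
\[
 \BE Q_1\le2\mu+2\mu^2n^{-3/2},\qquad
 \BE Q_2\le4k\mu+5k^2\mu^2/n.
\]
\end{lemma}

\begin{proof}
Let $N_{ab}$ be the number of $(z,z')$ with $z$ and $z'$ stable,
$|S\cap S'|=a$ and $|T\cap T'|=b$. The case $a=b=0$ contributes to
neither sum, and $\BE N_{kk}=\mu$. Three cases remain.

\smallskip
\emph{Case 1: $k/100\le a+b<2k$.} Put $r:=2k-a-b\ge1$. The number of
entries of $G_{S'T'}$ outside $G_{ST}$ is
\[
 m:=k^2-ab\ge r\Bigl(k-\frac r4\Bigr)
 \ge\frac{rk}2\Bigl(1+\frac1{200}\Bigr).
\]
These entries are independent of $G_{ST}$, and they are covered by $r$
rows and columns of $G_{S'T'}$. If $G_{S'T'}\in\mathcal M$,
Proposition~\ref{prop:stable}(ii) shows that their sum is at least
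$m\theta-r\eps k\theta\ge(1-2\eps)m\theta$. This has probability at
most
\[
 \exp\{-(1-2\eps)^2m\theta^2/2\}\le n^{-(1-4\eps)m/k}
 \le n^{-(r/2)(1+1/250)}.
\]
The same argument applies to $H$. Thus $z$ and $z'$ are both stable
with probability at most $q^2n^{-r(1+1/250)}$. For given $z$, $a$ and
$b$, there are at most $(kn)^r$ choices of $z'$. By \eqref{eq:void},
the sum of $\BE N_{ab}$ over this case is at most
\[
 \E^{Ck}\mu\sum_{r\ge1}(r+1)\bigl(kn^{-1/250}\bigr)^r\le\mu.
\]

\smallskip
\emph{Case 2: $2\le a+b<k/100$.} Apply
Proposition~\ref{prop:stable}(iii) to $G_{S'T'}$ given $G_{ST}$, and to
$H_{T'S'}$ given $H_{TS}$. The probability that $z$ and $z'$ are both
stable is then seen to be at most $\E^{Ck}n^{(a+b)/20}q^4$. For given
$z$, the proportion of all $z'$ having overlap $(a,b)$ is at most
$(k^2/n)^{a+b}$. The sum of $\BE N_{ab}$ over this case is therefore at
most
\[
 \E^{Ck}\mu^2\sum_{j\ge2}(j+1)\bigl(k^2n^{-19/20}\bigr)^j
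 \le\mu^2n^{-3/2}.
\]

\smallskip
\emph{Case 3: $a+b=1$ and $k>100$.} Here a factor $\E^{Ck}$ cannot be
afforded in the bound for $Q_2$, so the void probabilities have to be
kept. By symmetry, let $a=0$ and $b=1$. The two stability events for
$H$ involve disjoint sets of columns. They are independent, and the
footprints do not meet in $H$. The blocks $M:=G_{ST}$ and
$M':=G_{S'T'}$ are independent as well.

For a standard Gaussian vector $g\in\R^d$ and a vector $\lambda$ of
nonnegative weights, a union bound over signs gives
\begin{equation}\label{eq:l1-tail}
 \PP\Bigl(\sum_j\lambda_j|g_j|\ge x\Bigr)
 \le2^d\exp\Bigl\{-\frac{x^2}{2\|\lambda\|^2}\Bigr\},\qquad x\ge0.
\end{equation}
We apply this to $\|G_{iT}\|_1+\|G_{iT'}\|_1$, for which
$\|\lambda\|^2=2k+2$, and obtain
\[
 \varrho:=\PP(G_{iT}\in\mathcal D,\ G_{iT'}\in\mathcal D)
 \le4^kn^{-2(1-2\eps)^2k/(k+1)}\le n^{-7/4}.
\]
Condition on $M,M'\in\mathcal M$, and let $p,p'\le Ck/n$ be the
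Gaussian measures of $K(M)$ and $K(M')$. Both caps lie in $\mathcal D$.
Hence each row $i\notin S\cup S'$ avoids both of them with probability
at most
\[
 1-p-p'+\varrho\le(1-p)(1-p')(1+2\varrho).
\]
These $n-2k$ rows are independent, and
$(1+2\varrho)^n(1-Ck/n)^{-2k}\le2$. By the definition of $q_*$, both
pairs are stable for $G$ with probability at most $2q_*^2$. It follows
that
\[
 \BE N_{01}+\BE N_{10}\le4k^2\mu^2/n.
\]

The footprints meet only if $G_{iT}\in\mathcal D$ and
$G_{iT'}\in\mathcal D$ for some $i$. Given $M,M'\in\mathcal M$, this
has probability $\varrho$ for each $i\notin S\cup S'$. For $i\in S$,
the entry in the common column has modulus at most $(1+\eps k)\theta$.
The other $k-1$ entries of $G_{iT'}$, which are independent of
$(M,M')$, must then have $\|\cdot\|_1$-norm at least $0.98k\theta$. By
\eqref{eq:l1-tail}, this has probability at most $2^kn^{-0.96}$. The
rows $i\in S'$ are treated alike. So the contribution of Case~3 to
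$\BE Q_1$ is at most
\[
 \E^{Ck}\mu^2\,\frac{2k^2}n\,
 \bigl(n\varrho+2k\,2^kn^{-0.96}\bigr)\le\mu^2n^{-3/2}.
\]

\smallskip
Adding the diagonal and the three cases gives the bound for $\BE Q_1$.
It also gives
$\BE Q_2\le2k\cdot2\mu+k\mu^2n^{-3/2}+4k^2\mu^2/n$, which implies the
second bound.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The lower-tail bound}\label{sec:tail}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Talagrand's inequality \cite{tal} states that every probability measure
$\nu$ on $\R^d$ can be coupled with $\gamma_d$ so that the mean squared
Euclidean distance is at most twice the relative entropy of $\nu$ with
respect to $\gamma_d$. Taking $\nu=\gamma_d(\,\cdot\mid\mathcal B)$ for
a Borel set $\mathcal B$ of positive measure, we get
\begin{equation}\label{eq:talagrand}
 \int\dist(x,\mathcal B)^2\,\gamma_d(\D x)
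 \le2\log\frac1{\gamma_d(\mathcal B)}.
\end{equation}
The two preceding lemmas bound this integral from below when
$\mathcal B$ is the set of games without a high equilibrium.

\begin{theorem}[Existence of equilibria of a given size]\label{thm:tail}
Let $0<\eps\le10^{-4}$. There are $c>0$ and $n_0$ such that, in both
models, for all $n\ge n_0$ and $3\le k\le k_n$,
\[
 \PP(\text{there is no high equilibrium of size }k)
 \le\exp\Bigl(-\min\Bigl\{c^k(\log n)^{k-2},\
 \frac{c\,n\log n}k\Bigr\}\Bigr).
\]
\end{theorem}

\begin{proof}
Let $\mathcal B\subset\R^{2n^2}$ be the Borel set of all pairs of
matrices without a high equilibrium of size $k$. We may assume that its
probability $P$ is positive. Fix $(G,H)$ and $(G',H')\in\mathcal B$,
and put $\Delta:=(G'-G,H'-H)$. By Lemma~\ref{lem:persistence}, every
stable pair $z$ of $(G,H)$ has $\alpha(z)>\delta$ or
$\beta(z)>\eps k\theta$. Hence
\begin{equation}\label{eq:destroy}
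 Z\le\frac1\delta\sum_z\alpha(z)+\frac1{\eps k\theta}\sum_z\beta(z).
\end{equation}

For each $z$, select a position of its footprint at which $\alpha(z)$
is attained. Let $m_e$ be the number of times that position $e$ is
selected. Two pairs that select the same position have intersecting
footprints, so that $\sum_em_e^2\le Q_1$. By the Cauchy--Schwarz
inequality,
\[
 \sum_z\alpha(z)=\sum_em_e|\Delta_e|\le\|\Delta\|\sqrt{Q_1}.
\]
Similarly, for each of the $2n$ columns of $\Delta$, count the stable
pairs $z$ for which this column occurs in $\beta(z)$. The squares of
these counts sum to $Q_2$, and thus
$\sum_z\beta(z)\le\|\Delta\|\sqrt{Q_2}$. Inserting both bounds in
\eqref{eq:destroy} and taking the infimum over $(G',H')$, we obtain
\[
 Z\le\dist\bigl((G,H),\mathcal B\bigr)
 \Bigl(\frac{\sqrt{Q_1}}\delta+\frac{\sqrt{Q_2}}{\eps k\theta}\Bigr).
\]

Now take expectations. The Cauchy--Schwarz inequality and
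\eqref{eq:talagrand} yield
\[
 \mu^2\le4\log\frac1P\,
 \Bigl(\frac{\BE Q_1}{\delta^2}+\frac{\BE Q_2}{\eps^2k^2\theta^2}\Bigr).
\]
By Lemma~\ref{lem:overlap}, \eqref{eq:mu} and
$\delta^{-2}\le\E^{Ck}\ell=n^{o(1)}$, it follows that
\[
 \frac1{\log(1/P)}
 \le C\Bigl(\frac1{\delta^2\mu}+\frac1{\delta^2n^{3/2}}
 +\frac1{\theta^2n}\Bigr)
 \le\frac{\E^{Ck}}{\ell^{k-2}}+\frac{Ck}{n\ell}.
\]
This is the asserted bound.
\end{proof}

Three values of $k$ suffice for the applications.

\begin{corollary}[Tails of the smallest support size]\label{cor:tails}
In both models there is $c>0$ such that, for all large $n$,
\[
 \PP(\kappa_n>3)\le n^{-c},\qquad
 \PP(\kappa_n>4)\le\E^{-c\log^2n},\qquad
 \PP(\kappa_n>k_n)\le\E^{-cn\log\log n}.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:tail} with $k=3$, $k=4$ and $k=k_n$. In the last
case, $c^k\ell^{k-2}=n^{2+o(1)}$ and $\ell/k\sim\frac12\log\ell$.
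\end{proof}

\begin{remark}[The choice of $k_n$]
The first term of the minimum in Theorem~\ref{thm:tail} exceeds $n$
only when $k$ is at least about $\log n/\log\log n$. The second is of
larger order than $n$ only when $k=o(\log n)$. The size $k_n$ meets
both requirements, and this is what makes the last bound of
Corollary~\ref{cor:tails} superexponentially small.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Expected running times}\label{sec:time}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first consider support enumeration without any modification.

\begin{theorem}[Support enumeration]\label{thm:enumeration}
In both models, the expected time that support enumeration spends on
supports of size greater than four tends to zero as $n\to\infty$. In
particular, its expected running time is $O(n^9)$.
\end{theorem}

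\begin{proof}
Testing all pairs of size at most $k_n$ takes time
$O(n^{2k_n+4})=\E^{o(\log^2n)}$. Testing all pairs of all sizes takes
time $O(n^34^n)$. By Corollary~\ref{cor:tails}, the expected time spent
beyond size four is at most
\begin{equation}\label{eq:fallback}
 \E^{-c\log^2n}\,\E^{o(\log^2n)}+\E^{-cn\log\log n}\,O(n^34^n),
\end{equation}
which tends to zero. There are $O(n^8)$ pairs of size at most four, and
each is tested in time $O(n)$.
\end{proof}

Condition \eqref{eq:high} allows a much faster search. We use the
familiar scheme in which quick procedures are followed by an exhaustive
one; compare \cite{df} and, for games, \cite{clvz}.

\begin{theorem}[Expected time linear in the input size]\label{thm:linear}
In both models, there is an algorithm that almost surely returns an
exact Nash equilibrium and has expected running time $O(n^2)$.
\end{theorem}

\begin{proof}
For $k\in\{3,4\}$ and $0<\eps\le10^{-4}$, put $p:=n^{-2/k+8\eps}$. Let
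$\Gamma$ be the bipartite graph that joins row $i$ to column $j$ if
both $A_{ij}$ and $B_{ij}$ are at least the upper $\sqrt p$-quantile of
the payoff distribution. Its edges are independent and have probability
$p$. (The quantile need not be known exactly. Any level whose upper
tail lies in $[\sqrt p,2\sqrt p\,]$ changes only the constants below.)
Since
\[
 \Pb\bigl((1-2\eps k)\theta\bigr)\le\exp\{-(1-4\eps k)\ell/k\}=\sqrt p,
\]
every high equilibrium of size $k$ spans a complete bipartite subgraph
of $\Gamma$. Let $\nu_{r,s}$ be the number of complete bipartite
subgraphs with $r$ rows and $s$ columns.

The procedure $\textsc{Search}(k,\eps)$ builds $\Gamma$. It then lists
the common neighbours of each pair of rows, by running through the
pairs of neighbours of each column. For each pair $\{i,i'\}$ and each
$k$-set $T$ of its common neighbours, it records $(T,i)$ and $(T,i')$.
A radix sort of these records yields all common neighbours of every
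$k$-set $T$ that has at least two of them. Finally, the procedure tests
$(S,T)$ for each $k$-set $S$ of common neighbours of $T$. It finds an
equilibrium whenever a high equilibrium of size $k$ exists, and its
running time is
\begin{equation}\label{eq:search-time}
 O\bigl(n^2+\nu_{2,1}+\nu_{2,k}+n\,\nu_{k,k}\bigr),\qquad
 \text{where}\quad\BE\nu_{r,s}\le n^{r+s}p^{rs}.
\end{equation}
The algorithm has three stages and stops as soon as it finds an
equilibrium.

\smallskip
\emph{Stage 1} is $\textsc{Search}(3,10^{-4})$. Here $p\le n^{-3/5}$,
so that $\BE\nu_{2,1}\le n^{9/5}$, $\BE\nu_{2,3}\le n^{7/5}$ and
$\BE\nu_{3,3}\le n^{3/5}$. The expected time is $O(n^2)$. By
Theorem~\ref{thm:tail}, this stage fails with probability at most
$n^{-c_1}$, for an absolute constant $c_1>0$ and all large $n$.

\smallskip
\emph{Stage 2} is $\textsc{Search}(4,\eps)$ with
$\eps:=\min\{10^{-4},c_1/64\}$. Now $np^2=n^{16\eps}$. By Chernoff's
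bound, all pairs of rows have at most $2n^{16\eps}$ common neighbours,
except with probability $n^2\exp\{-n^{16\eps}/3\}$. Outside this
exceptional event, $\nu_{2,1}+\nu_{2,4}=O(n^{2+64\eps})$, and in any
case $\nu_{2,1}+\nu_{2,4}=O(n^6)$. Moreover,
$\BE\nu_{4,4}\le n^{128\eps}$. Stage~2 is run only if Stage~1 fails. By
\eqref{eq:search-time}, the expected time spent in it is
\[
 O\bigl(n^{-c_1}n^{2+64\eps}+n^8\exp\{-n^{16\eps}/3\}
 +n^{1+128\eps}\bigr)=O(n^2).
\]

\smallskip
\emph{Stage 3} is support enumeration, which succeeds almost surely. By
Theorem~\ref{thm:tail} with $k=4$, this stage is reached with
probability at most $\E^{-c\log^2n}$. It goes beyond size $k_n$ only if
$\kappa_n>k_n$. The expected time spent in it is therefore bounded by
an expression of the form \eqref{eq:fallback}, and tends to zero.
\end{proof}

\begin{remark}[Scope]
The results are asymptotic. The proofs require $\log\log n$ to exceed a
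large constant, so the implied constants in
Theorems~\ref{thm:enumeration} and~\ref{thm:linear} are very large.
Only square games have been treated, and no claim is made for games in
which one player has far more strategies than the other.
\end{remark}

\end{document}
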